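\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\cH}{\mathcal H}
\newcommand{\bPhi}{\bar\Phi}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\uFDP}{\mathrm{uFDP}}
\newcommand{\uFDR}{\mathrm{uFDR}}

\title{A Short Proof of Uniform False Discovery Rate Control\\ for the KHAN Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The KHAN algorithm of Liang, Liu, Zhou, Zhang and Lu selects the cycles of a
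graphical model at all levels of a filtration. Their main theorem asserts that it
controls the false discovery rate uniformly over the levels and finds every cycle
with strong enough edges. We give a short, self-contained proof that uses no
moderate deviation theorem. A dimension inequality charges false cycles to single
edges with deterministic weights. One Taylor expansion then supplies both the normal
approximation and the decoupling of the edge statistics. The same argument covers
the selection of prescribed subgraphs, and it needs weaker conditions on the
dependence and the dimension. It also tracks the effect of the estimation remainder.
We show by an example that the printed condition on this remainder must be
tightened, from $O(1/\log d)$ to $o(1/\log d)$, for the stated false discovery bound
to hold in general.
\end{abstract}

\section{Introduction}

In many applications of graphical models the objects of interest are loops, cliques
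and cavities rather than single edges. Such features overlap, they satisfy linear
relations, and they appear or disappear with the threshold placed on the edge
weights. \citet{khan} proposed the KHAN algorithm to select them from edge
$p$-values. They measure its error by the uniform false discovery proportion
\begin{equation}\label{eq:ufdp}
\uFDP=\sup_{\mu\in[\mu_0,\mu_1]}
\frac{\dim\hat Z(\mu)-\dim\big(\hat Z(\mu)\cap Z^*(\mu)\big)}{\max\{1,\dim\hat Z(\mu)\}},
\qquad \uFDR=\E[\uFDP],
\end{equation}
where $Z^*(\mu)$ and $\hat Z(\mu)$ are the true and the selected cycle spaces at
level $\mu$. Their main theorem (``uFDR and Power of KHAN'', Section~4.2 of that
paper) bounds both quantities and gives a uniform power guarantee.

This paper gives an elementary proof of that theorem, with one necessary correction.
As printed, the theorem allows a bias of order $1/\sqrt{\log d}$ in the standardized
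edge statistics, where $d$ is the number of nodes. Such a bias can multiply the false
discovery rate by a constant, so the printed bound is false
(Proposition~\ref{prop:example}). Under the printed assumptions we prove the power
statement unchanged, and the false discovery bound with an explicit factor for the
bias. This factor tends to one when the bias is $o(1/\sqrt{\log d})$.

\subsection{Related Work}

The only earlier proof known to us is that of \citet{khan}. It follows the approach
of \citet{liu} to the procedure of \citet{bh}: bound the data-driven threshold from
below, and control the number of null exceedances by Chebyshev's inequality on a
grid. We keep this outline. The analytic core of the earlier proof is the
multivariate Cram\'er-type moderate deviation theorem in Lemma~6.1 of \citet{liu},
which is applied to a second moment split into four parts. The argument is first
made for prescribed subgraphs. It is then adapted to homology by attaching an
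unobservable test to each element of a basis.

We use instead the replacement method of \citet{lindeberg}. The idea of obtaining
\emph{relative} errors from this method, through test functions that dominate their
own derivatives, is due to \citet[Section~3]{fhl}, in work on prime number races.
They match covariances and retain an additive truncation error. In our version the
error is purely multiplicative and also absorbs a mismatch of covariances, so the
same replacement makes a weakly correlated pair independent.

Our dimension inequality is an instance of the classical fact that the marginal
increments of a supermodular function dominate it \citep{edmonds,shapley}. The
increments that we use are those of the critical edges of \citet{khan}. \citet{tbc}
also telescope false discoveries along a chain, in general partially ordered sets.
Their chain leads to the selected model, whereas ours is the true filtration and is
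therefore not random.

\subsection{Our Contributions}

The proof is simpler in two respects. Its probabilistic part needs only Taylor's
formula, Chebyshev's inequality and two standard bounds on the univariate normal
tail. Its algebraic part chooses no basis and uses only that cycle spaces respect
intersections. Hence a single argument treats one-sided and two-sided tests, every
homological dimension $K\le d$, and prescribed subgraphs.

Two hypotheses are relaxed at no cost. The condition $\log d=O(\log n)$ becomes
$(\log d)^5=o(n)$, and the rate $o(1/\log d)$ in the signal and dependence condition
becomes $o(1)$.

\subsection{Notations}

Let $\bar E$ be the set of unordered pairs of nodes in $V=\{1,\dots,d\}$. We write
$G$ for a standard normal variable, $\varphi$ for its density, and
$\bPhi(t)=\PP(G>t)$. Put $x_+=\max\{x,0\}$. Limits are taken as $n,d\to\infty$. The
level $q\in(0,1)$ and the constants $b,C_0,C_1$ below are fixed, and all other
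objects may depend on $n$. The letter $C$ denotes constants that depend only on $b$.

\section{Selection of Homological Features}\label{sec:setup}

This section recalls the model and the algorithms of \citet{khan}.

\subsection{Graphical Model and Cycle Spaces}

Each $e\in\bar E$ has a weight $W^*_e$, an estimator $\hat W_e$ and an estimated
standard deviation $\hat\sigma_e>0$. The two-sided and one-sided settings are
\begin{align*}
\text{Scenario $(a)$:}&\quad \theta_e=|W_e^*|,\quad \hat\theta_e=|\hat W_e|,\quad \kappa=2;\\
\text{Scenario $(b)$:}&\quad \theta_e=W_e^*,\quad \hat\theta_e=\hat W_e,\quad \kappa=1.
\end{align*}
Let $0\le\mu_0\le\mu_1$. At level $\mu\ge0$ the true edge set and the edge
$p$-values are
\[
E^*(\mu)=\{e:\theta_e>\mu\},\qquad
p_e(\mu)=\kappa\,\bPhi\big(\sqrt n(\hat\theta_e-\mu)/\hat\sigma_e\big).
\]
For $A\subseteq\bar E$, let $Z(A)=\bigoplus_{k=1}^K Z_k(A)$, where $Z_k(A)$ is the
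real vector space of $k$-cycles in the clique complex of $(V,A)$. Thus $Z(A)$
consists of the elements of $Z(\bar E)$ whose simplices have all their edges in $A$.
Consequently
\begin{equation}\label{eq:cap}
Z(\varnothing)=0,\qquad Z(A\cap B)=Z(A)\cap Z(B).
\end{equation}
In particular $Z$ is increasing. We use no other property of it. Put
$r(A)=\dim Z(A)$, $\bar J=r(\bar E)$ and $Z^*(\mu)=Z(E^*(\mu))$.

\subsection{The DGS and KHAN Algorithms}

At a given level $\mu$, the discrete Gram--Schmidt (DGS) algorithm inserts the edges
with $p_e(\mu)<q$ in increasing order of $p$-value. It lists each $p$-value as many
times as the insertion raises $r$. It then applies the Benjamini--Hochberg rule for
$\bar J$ hypotheses to the list. Let $A(\mu,\alpha)=\{e:p_e(\mu)<\alpha\}$. For
$\alpha\le q$ the list has exactly $r(A(\mu,\alpha))$ entries below $\alpha$, since
the increments telescope. The output is therefore $\hat Z(\mu)=Z(\hat E(\mu))$, where
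\begin{equation}\label{eq:dgs}
\begin{gathered}
\hat\jmath(\mu)=\max\big\{0\le j\le\bar J:\ r\big(A(\mu,qj/\bar J)\big)\ge j\big\},\\
\hat\alpha(\mu)=q\hat\jmath(\mu)/\bar J,\qquad \hat E(\mu)=A(\mu,\hat\alpha(\mu)).
\end{gathered}
\end{equation}

KHAN starts from $\mu^{(0)}=\mu_0$. As long as $\hat Z(\mu^{(s)})\ne0$, it computes
\begin{equation}\label{eq:khan}
\mu^{(s+1)}=\min_{e\in\hat E(\mu^{(s)})}\Big\{\hat\theta_e-\frac{\hat\sigma_e}{\sqrt n}\,
\bPhi^{-1}\Big(\frac{q\dim\hat Z(\mu^{(s)})}{\kappa\bar J}\Big)\Big\}
\end{equation}
and reports $\hat Z(\mu^{(s)})$ on $[\mu^{(s)},\mu^{(s+1)})$. Once
$\hat Z(\mu^{(s)})=0$, it reports $0$ from that level on.

We compare $p$-values with thresholds by strict inequalities throughout, as in
Algorithm~1 of \citet{khan}. Their Algorithm~2 has one weak inequality. This affects
the DGS output at only finitely many levels, and the strict version has the right
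continuity that the interpolation in KHAN requires.

\section{Theoretical Results}

\subsection{Persistent Homology}

The first assumption is a linear expansion of the estimator.

\begin{assumption}[Linearization]\label{ass:lin}
There are i.i.d.\ centered vectors $(\xi_i(e))_{e\in\bar E}$, $1\le i\le n$, with
$\sigma_e^2=\mathrm{Var}\,\xi_1(e)$, and a constant $b\ge1$, such that
$1/b\le\sigma_e\le b$ and $\E\exp\{|\xi_1(e)|/(b\sigma_e)\}\le2$ for all $e$. With
$W_e=n^{-1}\sum_i\xi_i(e)$,
\[
\Delta:=\max_{e\in\bar E}\Big(\frac{\sqrt n\,|\hat W_e-W_e^*-W_e|}{\sigma_e\sqrt{\log d}}
+\Big|\frac{\sigma_e}{\hat\sigma_e}-1\Big|\Big)=o_P(1).
\]
\end{assumption}

\citet{khan} require $\Delta\le O(1/\log d)+o_P(1)$, which is the same condition.
The bounds on $\sigma_e$ spell out a normalization; their proof takes $\sigma_e=1$.

To describe the dependence, order the edges as $e_1,e_2,\dots$ by decreasing
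$\theta_e$, breaking ties in any fixed way. Put
\[
E_i=\{e_1,\dots,e_i\},\qquad E_0=\varnothing,\qquad \ell_{e_i}=r(E_i)-r(E_{i-1}).
\]
Every $E^*(\mu)$ is one of the sets $E_i$. The \emph{critical edges}
$\bar e_1,\dots,\bar e_{\bar J}$ list each $e$ exactly $\ell_e$ times. Call a pair
$(e,f)$ \emph{dependent} if
\[
|\Cov(\xi_1(e),\xi_1(f))|\ge C_1(\log d)^{-2}(\log\log d)^{-1},
\]
where $C_1>0$ is a constant. Let $\bar S$ be the number of ordered pairs $j\ne k$
such that $\bar e_j,\bar e_k\notin E^*(\mu_1)$ and $(\bar e_j,\bar e_k)$ is
dependent. Fix $C_0\ge16b$ and set $\delta=C_0\sqrt{\log d/n}$. The numbers of null
features and of strong signals are
\[
J_0=\bar J-r(E^*(\mu_1))=\sum_{e\notin E^*(\mu_1)}\ell_e,\qquad
J_1=r(E^*(\mu_1+\delta)).
\]
In the notation of \citet{khan}, $J_0=|\bar\cH_0(\mu_1)|$,
$J_1=|\widetilde\cH_1(\mu_1)|$ and $\bar S=\bar S(\mu_1)$.

\begin{assumption}[Signal strength and dependence]\label{ass:dep}
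We have $J_0,J_1\ge1$ and
\[
\frac{\bar J}{J_0J_1}+\frac{\bar J\bar S}{J_0^2J_1}=o(1).
\]
\end{assumption}

\citet{khan} require the left side to be $o(1/\log d)$. Finally, put
\[
\alpha_0=qJ_1/\bar J,\qquad L=1+\log(1/\alpha_0).
\]
We will see that Assumption~\ref{ass:dep} forces $L\le3\log d$ for large $n$,
whatever the value of $K$.

\begin{theorem}[Uniform error control and power]\label{thm:main}
Suppose that $(\log d)^5=o(n)$ and that Assumptions~\ref{ass:lin} and~\ref{ass:dep}
hold. Then the output of KHAN satisfies
\begin{equation}\label{eq:power}
\PP\big(Z^*(\mu+\delta)\subseteq\hat Z(\mu)\text{ for all }\mu\in[\mu_0,\mu_1]\big)\to1,
\end{equation}
and, for every $\epsilon>0$,
\begin{equation}\label{eq:general}
\PP\Big(\uFDP\le(1+\epsilon)\exp\big(10\Delta\sqrt{L\log d}\,\big)\,qJ_0/\bar J\Big)\to1.
\end{equation}
In particular, if
\begin{equation}\label{eq:small}
\Delta\sqrt{L\log d}=o_P(1),
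\end{equation}
then
\begin{equation}\label{eq:fdr}
\uFDP\le qJ_0/\bar J+o_P(1),\qquad \uFDR\le qJ_0/\bar J+o(1).
\end{equation}
\end{theorem}

The proof is in Section~\ref{sec:proof}. Statements \eqref{eq:power} and
\eqref{eq:fdr} are the conclusions of the main theorem of \citet{khan}.

Condition \eqref{eq:small} holds whenever $\Delta=o_P(1/\log d)$. It also holds when
$\Delta=O_P(1/\log d)$ and $J_1/\bar J=d^{-o(1)}$. It is mild for the estimators
considered by \citet{khan}. Their Ising estimator has no linearization remainder,
and Hoeffding's inequality gives $\Delta=O_P(\sqrt{\log d/n})$. For a debiased
precision matrix estimator with the usual rate $\Delta=O_P(s\sqrt{\log d/n})$ at
sparsity $s$, their condition $s^2\log^4(dn)=o(n)$ gives $\Delta=o_P(1/\log d)$.

The next result shows that \eqref{eq:small} cannot be dropped.

\begin{proposition}[Necessity of the remainder condition]\label{prop:example}
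For every $c>0$ there is a sequence of problems with $n=d$, $K=1$ and
$\Delta=c/\log d$ such that Assumption~\ref{ass:lin} holds,
Assumption~\ref{ass:dep} holds with the rate $o(1/\log d)$, and
\[
\uFDP\ge\min\{1,q\exp(c)\}-o_P(1).
\]
\end{proposition}

This sequence meets all the printed hypotheses of \citet{khan} and violates
\eqref{eq:fdr}. Their proof uses
$\bPhi(t+O(1/\sqrt{\log d}))/\bPhi(t)\to1$. That is valid for $t=o(\sqrt{\log d})$,
but fails for $t\asymp\sqrt{\log d}$.

\subsection{Graph Feature Selection}

Let $F_1,\dots,F_J$ be prescribed subgraphs, each with at least one edge. Algorithm~1
of \citet{khan} applies the Benjamini--Hochberg rule to the values
$\max_{e\in E(F_j)}p_e(0)$. Let $\cH_0=\{j:E(F_j)\not\subseteq E^*(0)\}$. For a
constant $C_2>16b$, let
\[
\widetilde\cH_1=\Big\{j:\min_{e\in E(F_j)}\theta_e\ge C_2\sqrt{\log d/n}\Big\}.
\]
Let $S$ count the ordered pairs $j\ne k$ in $\cH_0$ for which some
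$e\in E(F_j)\setminus E^*(0)$ and $f\in E(F_k)\setminus E^*(0)$ form a dependent
pair. The other two theorems in their Section~4 are, with the same correction, a
special case of Theorem~\ref{thm:main}.

\begin{corollary}[Prescribed subgraphs]\label{cor:features}
Suppose that $(\log d)^5=o(n)$ and that Assumptions~\ref{ass:lin} and~\ref{ass:dep}
hold with $(J,|\cH_0|,|\widetilde\cH_1|,S)$ in place of $(\bar J,J_0,J_1,\bar S)$.
Then, with probability tending to one, every $j\in\widetilde\cH_1$ is selected. If
\eqref{eq:small} holds with the same substitution, then
$\mathrm{FDP}\le q|\cH_0|/J+o_P(1)$ and $\mathrm{FDR}\le q|\cH_0|/J+o(1)$.
\end{corollary}

Proposition~\ref{prop:example} and Corollary~\ref{cor:features} are proved in
Section~\ref{sec:rest}.

\section{Conclusion}

Uniform error control for KHAN reduces to a bound on one weighted empirical
distribution of centered edge statistics, and this distribution does not depend on
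the filtration level. Logistic smoothing gives the bound directly. The argument
applies to any family of feature spaces that satisfies \eqref{eq:cap}.

\newpage
\appendix
\begin{center}{\Large Supplementary Material}\end{center}

\noindent Section~\ref{sec:proof} derives Theorem~\ref{thm:main} from four lemmas,
which are proved in Section~\ref{sec:lemmas}. Section~\ref{sec:rest} proves the two
remaining results. Throughout, $n$ is sufficiently large.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The first two lemmas are deterministic.

\begin{lemma}[KHAN agrees with DGS]\label{lem:alg}
We have $\dim\hat Z(\mu)=\hat\jmath(\mu)$. KHAN terminates, and it reports the DGS
output $\hat Z(\mu)$ at every $\mu\ge\mu_0$.
\end{lemma}

\begin{lemma}[Charging false cycles to edges]\label{lem:rank}
For all $A\subseteq\bar E$ and $\mu\ge0$,
\[
r(A)-r(A\cap E^*(\mu))\le\sum_{e\in A\setminus E^*(\mu)}\ell_e .
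\]
\end{lemma}

For the other two, let $T_e=\sqrt n\,W_e/\sigma_e$, and let $\rho_{ef}$ be the
correlation of $\xi_1(e)$ and $\xi_1(f)$. Define
\[
w_e=\frac{\ell_e\,\I\{e\notin E^*(\mu_1)\}}{J_0},\qquad
\rho=\frac{b^2C_1}{(\log d)^2\log\log d},\qquad
\tau=\sum_{(e,f):\,|\rho_{ef}|\ge\rho}w_ew_f .
\]
The weights $w_e$ are deterministic and sum to one. A pair with $|\rho_{ef}|\ge\rho$
is dependent, so $\tau\le(J_0+\bar S)/J_0^2=o(\alpha_0)$ by
Assumption~\ref{ass:dep}. The diagonal terms and the Cauchy--Schwarz inequality give
$\tau\ge\sum_ew_e^2\ge d^{-2}$. Hence $\alpha_0\ge d^{-2}$ and $L\le3\log d$. In
summary,
\begin{equation}\label{eq:scales}
\alpha_0\ge d^{-2},\qquad \tau/\alpha_0\to0,\qquad \rho L^2\to0,\qquad L^5/n\to0 .
\end{equation}

Let $\mathcal T=\{t\in\R:\bPhi(t)\ge\alpha_0/2\}$. We use the standard bounds
$\bPhi(u)\le\frac12\exp(-u^2/2)$ for $u\ge0$ and $\varphi(u)/\bPhi(u)\le1+u_+$ for
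all $u$. By the first, $1+u_+\le1+\sqrt{2(L-1)}\le2\sqrt L$ on the half-line
$\mathcal T$. Integrating the second then gives
\begin{equation}\label{eq:shift}
\bPhi(t-x)\le\exp(2\sqrt L\,x)\,\bPhi(t)\qquad(t\in\mathcal T,\ x\ge0).
\end{equation}

Call a $C^3$ function $g:\R\to(0,\infty)$ \emph{$\beta$-regular} if
$|g^{(k)}|\le\beta^kg$ for $k=1,2,3$.

\begin{lemma}[Multiplicative replacement]\label{lem:swap}
If $g$ is $\beta$-regular and $\beta\le\sqrt n/(4b)$, then for all $e,f\in\bar E$,
\[
\Big|\log\frac{\E g(T_e)}{\E g(G)}\Big|\le\frac{C\beta^3}{\sqrt n},\qquad
\Big|\log\frac{\E[g(T_e)g(T_f)]}{(\E g(G))^2}\Big|
\le C\Big(|\rho_{ef}|\beta^2+\frac{\beta^3}{\sqrt n}\Big).
\]
\end{lemma}

\begin{lemma}[Uniform tail bound]\label{lem:tail}
Let $N_\pm(t)=\sum_ew_e\I\{\pm T_e>t\}$. For every $\epsilon>0$, with probability
tending to one, $N_\pm(t)\le(1+\epsilon)\bPhi(t)$ for both signs and all
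$t\in\mathcal T$.
\end{lemma}

\paragraph{Step 1: a good event.}
Apply Lemma~\ref{lem:swap} to $g(x)=\exp(\pm\beta x)$ with $\beta=3\sqrt{\log d}$.
Markov's inequality gives $\PP(|T_e|>\beta)=O(d^{-9/2})$, uniformly in $e$. Fix
$\epsilon>0$. With probability tending to one, we therefore have $\Delta\le1/2$,
$\max_e|T_e|\le3\sqrt{\log d}$, and the conclusion of Lemma~\ref{lem:tail}. We work
on this event from now on.

Put $\hat T_e=\sqrt n(\hat W_e-W_e^*)/\hat\sigma_e$. The definition of $\Delta$ gives
\begin{equation}\label{eq:D}
|\hat T_e-T_e|\le\Delta|T_e|+(1+\Delta)\Delta\sqrt{\log d}\le D:=5\Delta\sqrt{\log d}.
\end{equation}
In particular $|\hat T_e|\le6\sqrt{\log d}$. Also $\hat\sigma_e\le2\sigma_e\le2b$.

\paragraph{Step 2: power.}
Let $\mu\in[\mu_0,\mu_1]$ and $e\in E^*(\mu+\delta)$. In both scenarios
$|\hat\theta_e-\theta_e|\le|\hat W_e-W_e^*|$, so
\[
\frac{\sqrt n(\hat\theta_e-\mu)}{\hat\sigma_e}>\frac{\sqrt n\,\delta}{2b}-|\hat T_e|
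\ge2\sqrt{\log d}.
\]
Hence $p_e(\mu)<d^{-2}\le\alpha_0$, and so
\begin{equation}\label{eq:incl}
A(\mu,\alpha_0)\supseteq E^*(\mu+\delta)\supseteq E^*(\mu_1+\delta).
\end{equation}
The last set has rank $J_1$, so $j=J_1$ is admissible in \eqref{eq:dgs}. Thus
$\hat\alpha(\mu)\ge\alpha_0$ and $\hat E(\mu)\supseteq E^*(\mu+\delta)$. This proves
\eqref{eq:power}.

\paragraph{Step 3: false discoveries.}
Let $\mu\in[\mu_0,\mu_1]$ and $t=\bPhi^{-1}(\hat\alpha(\mu)/\kappa)$. By Step~2,
$t\in\mathcal T$. Suppose $e\in\hat E(\mu)\setminus E^*(\mu)$. Then
$\theta_e\le\mu\le\mu_1$, so $e\notin E^*(\mu_1)$ and
\[
t<\sqrt n(\hat\theta_e-\mu)/\hat\sigma_e\le\sqrt n(\hat\theta_e-\theta_e)/\hat\sigma_e .
\]
By \eqref{eq:D}, this implies $|T_e|>t-D$ in Scenario~$(a)$ and $T_e>t-D$ in
Scenario~$(b)$.

By \eqref{eq:cap}, the numerator in \eqref{eq:ufdp} equals
$r(\hat E(\mu))-r(\hat E(\mu)\cap E^*(\mu))$. By Lemma~\ref{lem:rank},
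Lemma~\ref{lem:tail} and \eqref{eq:shift}, in that order, it is at most
\begin{align*}
J_0\big\{N_+(t-D)+(\kappa-1)N_-(t-D)\big\}
&\le(1+\epsilon)J_0\,\kappa\,\bPhi(t-D)\\
&\le(1+\epsilon)\exp(2\sqrt L\,D)\,J_0\,\hat\alpha(\mu).
\end{align*}
By Lemma~\ref{lem:alg}, the denominator is
$\hat\jmath(\mu)=\hat\alpha(\mu)\bar J/q\ge1$. The resulting bound on the ratio does
not depend on $\mu$, and it is \eqref{eq:general}. Under \eqref{eq:small} it gives
the first part of \eqref{eq:fdr}. The second part follows because $\uFDP\le1$.
\qed

\section{Proofs of Auxiliary Lemmas}\label{sec:lemmas}

\subsection{Proof of Lemma~\ref{lem:alg}}

Let $j=r(\hat E(\mu))$, so that $j\ge\hat\jmath(\mu)$. Then
$A(\mu,qj/\bar J)\supseteq\hat E(\mu)$, so $j$ is admissible in \eqref{eq:dgs}.
Hence $j=\hat\jmath(\mu)$.

The $p$-values increase with $\mu$, so $\hat\jmath(\mu)$ and $\hat E(\mu)$ are
nonincreasing. Formula \eqref{eq:khan} is the first level at which the $p$-value of
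an edge of $\hat E(\mu^{(s)})$ reaches $\hat\alpha(\mu^{(s)})$. For
$\mu\in[\mu^{(s)},\mu^{(s+1)})$ we thus have
$A(\mu,\hat\alpha(\mu^{(s)}))=\hat E(\mu^{(s)})$. So $\hat\jmath(\mu^{(s)})$ is still
admissible at $\mu$, and $\hat E(\mu)=\hat E(\mu^{(s)})$. At $\mu^{(s+1)}$ at least
one edge is lost, so the recursion is finite. Once $\hat\jmath$ is zero it stays
zero. \qed

\subsection{Proof of Lemma~\ref{lem:rank}}

By \eqref{eq:cap}, the natural map $Z(A\cap E_i)\to Z(E_i)/Z(E_{i-1})$ has kernel
$Z(A\cap E_{i-1})$. Therefore
\[
r(A\cap E_i)-r(A\cap E_{i-1})\le\ell_{e_i}.
\]
The left side is zero when $e_i\notin A$. Now sum over $i>|E^*(\mu)|$. \qed

\subsection{Proof of Lemma~\ref{lem:swap}}

Put $F(x,y)=g(x)g(y)$ and $\gamma=\beta/\sqrt n\le1/(4b)$. Every partial derivative
of $F$ of order $k\le3$ is at most $\beta^kF$ in absolute value. In particular
$|\log F(u+v)-\log F(u)|\le\beta\|v\|_1$.

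Let $\zeta$ be either $(\xi_1(e)/\sigma_e,\xi_1(f)/\sigma_f)$ or a pair of
independent standard normals. For every $u\in\R^2$, Taylor's formula gives
\[
\E F(u+\zeta/\sqrt n)=F(u)+\frac{1}{2n}\big(F_{xx}+F_{yy}+2\,\E[\zeta_1\zeta_2]F_{xy}\big)(u)+R,
\]
where
\[
|R|\le\frac{\gamma^3}{6}\,F(u)\,\E\big[\|\zeta\|_1^3\exp(\gamma\|\zeta\|_1)\big]
\le C\gamma^3F(u).
\]
The last step uses $\E\exp\{\|\zeta\|_1/(2b)\}\le C$.

The expectations for the two choices of $\zeta$ thus differ by at most
$(|\rho_{ef}|\gamma^2+C\gamma^3)F(u)$. By Jensen's inequality and
$\E\|\zeta\|_1\le2$, each is at least $\exp(-2\gamma)F(u)\ge F(u)/2$. So, for every
$u$, their ratio lies between $\exp\{\pm2(|\rho_{ef}|\gamma^2+C\gamma^3)\}$.

Replace the $n$ summands of $(T_e,T_f)$ one at a time by independent normal pairs,
conditioning each time on the sum $u$ of the other terms. Multiplying the $n$ ratios
gives the second bound. For the first, take $F(x,y)=g(x)$, so that $F_{xy}=0$. \qed

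\subsection{Proof of Lemma~\ref{lem:tail}}

The hypotheses are unchanged when $\xi$ is replaced by $-\xi$, so it suffices to
treat $N=N_+$. Implicit constants may depend on $\epsilon$, but not on $t$.

Fix $t\in\mathcal T$. Let $\Psi(x)=1/(1+\exp(-x))$ be the logistic distribution
function. It is $1$-regular, because
\[
\Psi'=\Psi(1-\Psi),\qquad \Psi''=\Psi'(1-2\Psi),\qquad \Psi'''=\Psi'(1-6\Psi+6\Psi^2).
\]
For a constant $a\ge2$, set
\[
\beta=2a^2\sqrt L,\qquad g(x)=\frac{\Psi(a+\beta(x-t))}{\Psi(a)},\qquad m=\E g(G).
\]
Then $g$ is $\beta$-regular and $\I\{x>t\}\le g(x)\le2$. Let $\Lambda$ have
distribution function $\Psi$ and be independent of $G$. By \eqref{eq:shift},
\[
\bPhi(t)\le m=\frac{\E\,\bPhi\big(t-(a-\Lambda)/\beta\big)}{\Psi(a)}
\le\frac{\E\exp\{(a+|\Lambda|)/a^2\}}{\Psi(a)}\,\bPhi(t).
\]
The last fraction depends only on $a$ and tends to one as $a\to\infty$. Fix $a$ so
that it is at most $1+\epsilon$.

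Let $M=\sum_ew_eg(T_e)$, so that $M\ge N(t)$. Let
$\eta=C(\rho\beta^2+\beta^3/\sqrt n)$. By \eqref{eq:scales}, Lemma~\ref{lem:swap}
applies and $\eta L\to0$. Use the second bound of that lemma for pairs with
$|\rho_{ef}|<\rho$. For the other pairs use $g(T_e)g(T_f)\le2g(T_e)$ and the first
bound. This gives
\[
\E M\ge\exp(-\eta)\,m,\qquad \E M^2\le\exp(\eta)\,(m^2+2\tau m).
\]
Hence $\E(M/m-1)^2=O(\eta+\tau/m)$, and Chebyshev's inequality yields
\begin{equation}\label{eq:one}
\PP\big(N(t)>(1+\epsilon)^2\bPhi(t)\big)\le\PP\big(M>(1+\epsilon)m\big)
=O\big(\eta+\tau/\bPhi(t)\big).
\end{equation}

Define $t_k$ by $\bPhi(t_k)=(1+\epsilon)^{-k}$, for those $k\ge1$ with
$(1+\epsilon)^{-k}\ge\alpha_0/2$. There are $O(L)$ such points, and the geometric sum
$\sum_k1/\bPhi(t_k)$ is $O(1/\alpha_0)$. By \eqref{eq:one}, the inequality
$N(t_k)\le(1+\epsilon)^2\bPhi(t_k)$ holds for all these $k$ outside an event of
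probability $O(\eta L+\tau/\alpha_0)=o(1)$. It is trivial at $t_0=-\infty$. For
$t\in\mathcal T$, take the largest $t_k\le t$. Then
$\bPhi(t_k)\le(1+\epsilon)\bPhi(t)$, so
\[
N(t)\le N(t_k)\le(1+\epsilon)^3\bPhi(t).
\]
Since $\epsilon$ is arbitrary, the lemma follows. \qed

\section{Proofs of Proposition~\ref{prop:example} and Corollary~\ref{cor:features}}
\label{sec:rest}

\subsection{Proof of Proposition~\ref{prop:example}}

Take Scenario~$(b)$ with $\mu_0=\mu_1=0$. Let $(V,E^*)$ be a connected graph with
$\lceil d^{3/2}\rceil$ edges, and let $W_e^*=\I\{e\in E^*\}$. Let all the $\xi_i(e)$
be independent standard normals, and put
\[
\hat\sigma_e=1,\qquad \hat W_e=W_e^*+W_e+c/\sqrt{n\log d}.
\]
Then $\Delta=c/\log d$. For $A\supseteq E^*$ we have $r(A)=|A|-d+1$. Hence
$J_1=r(E^*)\sim d^{3/2}$ and $J_0\sim\bar J\sim d^2/2$. Also $\ell_e=1$ for every
$e\notin E^*$, so $\bar S=0$. The left side in Assumption~\ref{ass:dep} is therefore
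$O(d^{-3/2})$.

Fix $0<x<\min\{1,q\exp(c)\}$. Put $j=\lceil J_1/(1-x)\rceil$ and
$t=\bPhi^{-1}(qj/\bar J)$. Since $qj/\bar J\asymp d^{-1/2}$, we have
$t\sim\sqrt{\log d}$. The asymptotic $\bPhi(u)\sim\varphi(u)/u$ then gives
\[
\bPhi(t-c/\sqrt{\log d})\sim\exp(c)\,qj/\bar J .
\]
So the number of non-edges in $A(0,qj/\bar J)$ is binomial, with mean asymptotic to
$q\exp(c)j$. With probability tending to one it exceeds $j-J_1\sim xj$, and
$A(0,qj/\bar J)\supseteq E^*$ by \eqref{eq:incl}. On this event
$r(A(0,qj/\bar J))\ge j$, so $\hat\jmath(0)\ge j$. Since $\dim Z^*(0)=J_1$, we obtain
$\uFDP\ge1-J_1/j\ge x$. \qed

\subsection{Proof of Corollary~\ref{cor:features}}

Let $Z(A)\subseteq\R^J$ be spanned by the coordinate vectors indexed by those $j$
with $E(F_j)\subseteq A$. This map satisfies \eqref{eq:cap}, so the proof of
Theorem~\ref{thm:main} applies to it. Take $\mu_0=\mu_1=0$ and $C_0=16b$. Then
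\eqref{eq:dgs} is the Benjamini--Hochberg rule for the values
$\max_{e\in E(F_j)}p_e(0)$, and \eqref{eq:ufdp} is its ordinary false discovery
proportion.

Here $\ell_e$ counts the features whose last edge in the order $e_1,e_2,\dots$ is
$e$. A feature is null exactly when its last edge lies outside $E^*(0)$. Hence
$\bar J=J$, $J_0=|\cH_0|$ and $\bar S\le S$. Since $C_2>C_0$, every feature in
$\widetilde\cH_1$ has all its edges in $E^*(\delta)$, and so
$J_1\ge|\widetilde\cH_1|$. The hypotheses of the corollary thus imply the
corresponding ones of Theorem~\ref{thm:main}, and \eqref{eq:power} and
\eqref{eq:fdr} give its conclusions. \qed

\end{document}
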